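\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\C}{\mathcal{C}}

\title{On Partitioning an Infinite Digraph into Directed Cycles Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jo\'o \cite{joo} confirmed a conjecture of Thomassen by showing that a digraph
is an edge-disjoint union of directed cycles exactly when every vertex set has
as many ingoing as outgoing edges. We give a short elementary proof. The cycles
are selected one by one in a single greedy recursion, which is the same for all
cardinalities. If the recursion gets stuck, then a reachability argument
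produces a vertex set with more ingoing than outgoing edges.
\end{abstract}

\section{Introduction}

The graphs that decompose into cycles were characterized in 1960.

\begin{thm}[Nash-Williams, \cite{nw}]\label{undirected}
An undirected graph admits a partition of its edge set into cycles if and only
if each of its finite cuts has an even number of edges.
\end{thm}

Simpler proofs were found by L.~Soukup \cite{soukup} and by Thomassen
\cite{thomassen}. The directed counterpart, which is our subject, was
conjectured in \cite{thomassen} and proved by Jo\'o.

\begin{thm}[Jo\'o, \cite{joo}]\label{main}
A digraph $D=(V,E)$ admits a partition of $E$ into directed cycles if and only
if, for every $X\subseteq V$, the edges entering $X$ and the edges leaving $X$
form sets of the same cardinality.
\end{thm}

The proof in \cite{joo} is an induction on cardinals in which the digraph is
sliced by a chain of elementary submodels. Most of the work goes into showing
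that the cut condition survives both restriction to a countable submodel and
deletion of a submodel. Bowler and Jo\'o \cite{bj} later extended the theorem to
finitary binary oriented matroids, again by means of such chains.

Our proof needs neither of these preservation results, because all cuts in it
are cuts of the original digraph. It has no induction on cardinals and no
separate countable case, and it uses neither model theory nor Menger's theorem.
We repeatedly take an uncovered edge and cover it by an \emph{arbitrary}
directed cycle of uncovered edges. Only the order in which the edges are taken
requires care, and a suitable order is obtained by indexing the steps with
finite sets of ordinals.

Several ingredients have predecessors. Arranging a recursion so that its past is
always a finite union of closed sets is an idea of Davies \cite{davies}; see
\cite{ss} for an account in terms of trees of elementary submodels. We get this
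effect from a standard well-order (see, for example, \cite[Lemma 12.1]{gk}).
Closure under small minimum cuts is a property of elementary submodels that is
exploited in \cite[Section 5]{soukup} and \cite[Proposition 5]{joo}. Finally,
the last step of our proof is akin to the way a circuit is rerouted off one
submodel in \cite[Section 3]{bj}. No result of these papers is assumed below.

\section{Notation}

We work in ZFC. Loops and parallel edges are allowed. Paths and cycles are
finite, and a directed cycle may have length one or two. For a digraph $D=(V,E)$
and $X\subseteq V$, the set $\bm{\In(X)}$ consists of the edges with head in $X$
and tail outside $X$, and $\bm{\Out(X)}:=\In(V\setminus X)$. Following
\cite{joo}, we say that $X$ is \textbf{overloaded} if $|\In(X)|>|\Out(X)|$. For
$U\subseteq E$ we put $\bm{D-U}:=(V,E\setminus U)$. If $\C$ is a set of cycles,
then $\bm{V(\C)}$ and $\bm{E(\C)}$ are the sets of vertices and of edges that
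lie on its members.

The letters $\alpha$ and $\xi$ denote ordinals. An ordinal is the set of the
smaller ordinals, and cardinals are initial ordinals, so $|\alpha|\le\alpha$.

\section{Finite sets of ordinals and basic facts}

Let $\kappa$ be a cardinal. The letters $r,s,t$ always stand for finite subsets
of $\kappa$. In the \textbf{colexicographic order}, $\bm{t\prec s}$ means that
$t\neq s$ and the largest element of the symmetric difference $s\triangle t$
belongs to $s$. In particular, $t\subsetneq s$ implies $t\prec s$.

\begin{prop}\label{wellorder}
The relation $\prec$ is a well-order.
\end{prop}

\begin{proof}
It compares the decreasing enumerations of the sets lexicographically, so it is
a linear order with least element $\emptyset$. Suppose that there is an infinite
sequence $s_0\succ s_1\succ\cdots$, and choose one with $\max s_0$ as small as
possible. The maxima of its terms do not increase, hence by this choice they are
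all equal. Deleting the common maximum from every term gives a sequence that
contradicts the choice.
\end{proof}

The predecessors of $s$ fall into the finitely many classes
\[
 \bm{I(s,\alpha)}:=\{t\ne s:\ \max(s\triangle t)=\alpha\}\qquad(\alpha\in s).
\]

\begin{prop}\label{classes}
Let $\alpha\in s$. If $\alpha$ is finite, then so is $I(s,\alpha)$. If $\alpha$
is infinite, then $|I(s,\alpha)|=|\alpha|$, and for all $t,t'\in I(s,\alpha)$
and $\xi<\alpha$ there is an $r\in I(s,\alpha)$ with
$t\cup t'\cup\{\xi\}\subsetneq r$.
\end{prop}

\begin{proof}
The members of $I(s,\alpha)$ are exactly the unions of the fixed set
$s\setminus(\alpha+1)$ with a finite subset of $\alpha$. This gives the
cardinalities. To get $r$, add to $t\cup t'\cup\{\xi\}$ one further ordinal
below $\alpha$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
A directed cycle enters a vertex set exactly as often as it leaves it. Summing
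over the cycles of a partition shows that the condition is necessary.

For sufficiency, let $\kappa:=|E|$ and $E=\{e_\xi:\xi<\kappa\}$. For each
ordered pair of distinct vertices $u,v$, let $\lambda(u,v)$ be the least value
of $|\In(X)|$ over the sets $X\subseteq V$ with $u\notin X$ and $v\in X$. Fix a
set $X$ attaining it, together with an enumeration
\[
 \In(X)=\{f_\xi(u,v):\ \xi<\lambda(u,v)\}.
\]
Every directed path from $u$ to $v$ contains one of these edges.

We select pairwise edge-disjoint directed cycles by recursion along $\prec$,
with one step for each finite $s\subseteq\kappa$. Step $s$ also defines a finite
set $\C_s$ of selected cycles. At the beginning of step $s$, put
$V_s:=\bigcup_{t\subsetneq s}V(\C_t)$ and
\[
 R_s:=\{e_\xi:\ \xi\in s\}\ \cup\
 \{f_\xi(u,v):\ \xi\in s,\ u,v\in V_s,\ u\neq v,\ \xi<\lambda(u,v)\}.
\]
Both sets are finite, since $s$ has only finitely many subsets. Go through the
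edges of $R_s$ one by one. Whenever the current edge lies on no cycle selected
so far, select any directed cycle through it that is edge-disjoint from all of
those cycles. If there is none, the recursion stops and we say that it is
\textbf{stuck}. When $R_s$ has been covered, let $\C_s$ consist of those cycles,
selected in this step \emph{or earlier}, that contain an edge of $R_s$. Then
$\C_s$ is finite, it contains every cycle selected in step $s$, and
$R_s\subseteq E(\C_s)$.

\begin{lem}\label{stuck}
If the recursion gets stuck, then $D$ has an overloaded set.
\end{lem}

The lemma implies the theorem. Indeed, under the condition of the theorem no set
is overloaded, so all steps are completed. The edge $e_\xi$ is covered by the
end of step $\{\xi\}$, and therefore the selected cycles partition $E$.

\begin{proof}[Proof of Lemma \ref{stuck}]
Suppose that the recursion is stuck in step $s$ at the edge $e$, with tail $x$
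and head $y$. Let $\alpha_1<\dots<\alpha_n$ be the infinite ordinals in $s$
(possibly $n=0$), and put
\[
 A_i:=\bigcup_{t\in I(s,\alpha_i)}E(\C_t)\qquad(1\le i\le n).
\]
By Proposition \ref{classes}, only finitely many steps $t\preceq s$ belong to
none of the classes $I(s,\alpha_i)$. Let $A_0$ be the set of edges of the cycles
selected so far in these steps. Thus $A_0$ is the union of finitely many
edge-disjoint directed cycles. Write $U_i:=A_0\cup\dots\cup A_i$ for
$0\le i\le n$. For $i\geq 1$ we have:
\begin{enumerate}
\item[(a)] $|U_i|\le\alpha_i$;
\item[(b)] if $u\ne v$ are each incident with an edge of $A_i$ and
$\xi<\min\{\alpha_i,\lambda(u,v)\}$, then $f_\xi(u,v)\in A_i$.
\end{enumerate}
Both follow from Proposition \ref{classes}. For (a), note that $U_i$ is a union
of at most $|\alpha_i|$ finite sets. For (b), take $t,t'\in I(s,\alpha_i)$ with
$u\in V(\C_t)$ and $v\in V(\C_{t'})$, and then $r\in I(s,\alpha_i)$ with
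$t\cup t'\cup\{\xi\}\subsetneq r$. We get $u,v\in V_r$, hence
$f_\xi(u,v)\in R_r\subseteq E(\C_r)\subseteq A_i$.

The set $U_n$ consists exactly of the edges covered so far. Hence $e\notin U_n$,
and $D-U_n$ has no directed cycle through $e$. Let $i\ge 0$ be least such that
$D-U_i$ has no directed cycle through $e$, and let $Y$ be the set of vertices
reachable from $y$ by a directed path in $D-U_i$. Then $y\in Y$ and $x\notin Y$,
and we have
\[
 e\in\In(Y),\qquad \Out(Y)\subseteq U_i .
\]
We show that $Y$ is overloaded.

If $i=0$, then
\[
 |\Out(Y)|=|\Out(Y)\cap A_0|=|\In(Y)\cap A_0|<|\In(Y)|,
\]
because $A_0$ is a finite edge-disjoint union of directed cycles and
$e\notin A_0$.

If $i\ge1$, then $D-U_{i-1}$ has a directed cycle through $e$, and this cycle
must use an edge of $A_i$. Deleting the edges of $A_i$ breaks it into directed
paths. Let $P$ be the one containing $e$, say from $u$ to $v$. Then $P$ lies in
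$D-U_i$, and both $u$ and $v$ are incident with edges of $A_i$. Since $P$ leads
from $u$ to $x$ and from $y$ to $v$, we have $u\notin Y$ and $v\in Y$. The path
$P$ contains an edge $f_\xi(u,v)$ with $\xi<\lambda(u,v)$. This edge is not in
$A_i$, so $\xi\ge\alpha_i$ by (b). Using (a), we conclude that
\[
 |\Out(Y)|\le|U_i|\le\alpha_i\le\xi<\lambda(u,v)\le|\In(Y)|. \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}
The same argument proves the nontrivial direction of Theorem \ref{undirected}.
Use undirected paths and cycles in the graph $G$, and replace $\In(X)$ by the
set $\mathsf{cut}(X)$ of edges with exactly one end in $X$. In the proof of
Lemma \ref{stuck}, let $Y$ be the vertex set of the component of $y$ in
$G-(U_i\cup\{e\})$, so that $e\in\mathsf{cut}(Y)\subseteq U_i\cup\{e\}$. If
$i\ge1$, we obtain the contradiction
$|\mathsf{cut}(Y)|\le\alpha_i<\lambda(u,v)\le|\mathsf{cut}(Y)|$. Hence $i=0$,
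and $\mathsf{cut}(Y)$ is a finite cut of odd size.
\end{rem}

\begin{thebibliography}{9}

\bibitem{bj}
{\sc Bowler, N., and Jo\'o, A.}
\newblock Circuit-partition of infinite matroids.
\newblock arXiv:2406.12811 (2024).

\bibitem{davies}
{\sc Davies, R.~O.}
\newblock Covering the plane with denumerably many curves.
\newblock {\em Journal of the London Mathematical Society 38} (1963), 433--438.

\bibitem{gk}
{\sc Gilton, T., and Krueger, J.}
\newblock Mitchell's theorem revisited.
\newblock arXiv:1506.01983 (2015).

\bibitem{joo}
{\sc Jo\'o, A.}
\newblock On partitioning the edges of an infinite digraph into directed cycles.
\newblock {\em Advances in Combinatorics} (2021), Paper No.~2. arXiv:1704.08830.

\bibitem{nw}
{\sc Nash-Williams, C. St.~J.~A.}
\newblock Decomposition of graphs into closed and endless chains.
\newblock {\em Proceedings of the London Mathematical Society (3) 10} (1960),
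221--238.

\bibitem{ss}
{\sc Soukup, D.~T., and Soukup, L.}
\newblock Infinite combinatorics plain and simple.
\newblock {\em Journal of Symbolic Logic 83}, 3 (2018), 1247--1281.
arXiv:1705.06195.

\bibitem{soukup}
{\sc Soukup, L.}
\newblock Elementary submodels in infinite combinatorics.
\newblock {\em Discrete Mathematics 311}, 15 (2011), 1585--1598.

\bibitem{thomassen}
{\sc Thomassen, C.}
\newblock Nash-Williams' cycle-decomposition theorem.
\newblock {\em Combinatorica 37}, 5 (2017), 1027--1037.

\end{thebibliography}

\end{document}
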